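\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\UU}{\mathbb U}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{An equational field with no Noetherian expansion}
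\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model Theory, Noetherianity, Equationality, Strongly minimal sets}
\subjclass{03C45}

\begin{abstract}
  In every characteristic we construct a strongly minimal expansion of
  an algebraically closed field, in a countable language, which is
  equational but cannot be interpreted in any Noetherian theory.
  Martin-Pizarro and Ziegler asked whether a totally transcendental
  equational theory is Noetherian when its language is countable, or
  when its Morley rank is at most $2$. Both answers are thus negative.
  We also settle a further question of theirs by showing that a
  countable theory with only Noetherian completions need not be
  Noetherian.
\end{abstract}

\maketitle

\section{Introduction}

Noetherian theories are those whose definable sets are the
constructible sets of a Zariski-like topology. More precisely, a theory
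is \emph{Noetherian} if there is a family $\FF$ of partitioned
formulae, closed under finite conjunctions, with two properties. First,
no model contains an infinite strictly decreasing chain of instances of
members of $\FF$. Second, each formula $\phi(x;y)$, with $y$ possibly
empty, is equivalent to a Boolean combination of members of $\FF$ in
the same variables. The notion is due to Hoffmann and Kowalski
\cite{HK} and to Martin-Pizarro and Ziegler \cite{MPZ}. It strengthens
Srour's \emph{equationality} \cite{PS}, where the chain condition is
imposed on one formula at a time: $\phi(x;y)$ is an \emph{equation} if
the finite intersections of its instances satisfy the descending chain
condition, and a theory is \emph{equational} if all partitioned
formulae are Boolean combinations of equations.

Noetherian theories are equational and totally transcendental
\cite[Remark 2.20 and Lemma 2.21]{MPZ}. The converse would be an
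abstract basis theorem. For example, it would deduce the Noetherianity
of pairs of algebraically closed fields, which is the main result of
\cite{MPZ}, from their equationality \cite{MPZ20}. A counterexample is
given in \cite[Remark 2.23]{MPZ}, but it rests on a Boolean algebra
which is necessarily uncountable and of rank at least $3$.
Martin-Pizarro and Ziegler therefore ask whether the converse holds in
countable languages, or in Morley rank at most $2$. We show that it
fails even for countable strongly minimal theories, and that no
enlargement of the language can repair the failure.

\begin{teo}\textup{(}Theorem \ref{T:sm}, Corollary \ref{C:eq} and
  Theorem \ref{T:main}\textup{)}
  In every characteristic, the theory of algebraically closed fields
  has a complete strongly minimal expansion $T$ in a countable language
  such that:
  \begin{enumerate}[(a)]
  \item Every formula is a Boolean combination of formulae which are
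    equations in every partition of their variables.
  \item No model of $T$ is interpretable, with parameters, in a model
    of a Noetherian theory.
  \end{enumerate}
\end{teo}

In particular the complex field has such an expansion. The
non-equational stable theories of \cite{HS,Se,MS,MPZ21} are of course
not Noetherian either, but they have no bearing on the question above,
and none of them has finite Morley rank.

The models of $T$ contain points, lines and infinitely many kinds of
planes. If a line lies in a plane of kind $n$, then so do its points,
except possibly those whose first coordinate is a certain constant
$c_n$. The exceptional points of a generic line are algebraic over it,
which is why they do not destroy equationality. In a Noetherian
topology, however, the closures of the planes through the line would
remove them one after another. The field ensures that this remains so
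in every totally transcendental expansion.

We use Hrushovski's amalgamation method \cite{H93}, over a field as in
\cite{H92,BMZ}. A predimension with a correction term for flags was
introduced by M\"uller and Tent \cite{MT} in order to build $2$-ample
geometries of finite Morley rank. Ours has the same shape, and our
collapse follows the same general plan. We give the correction term a
small weight, so that it can be treated as a perturbation and combined
with transcendence degree. The idea of lines with exceptional points
comes from the coloured pseudospace of Hrushovski and Srour \cite{HS},
see also \cite{MPZ21}. The construction is given in full and uses no
results from these papers.

Section \ref{S:criteria} contains an obstruction to Noetherianity and a
criterion for equationality. We study the predimension in Section
\ref{S:delta} and its minimal extensions in Section \ref{S:patterns}.
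The theory $T$ is constructed in Section \ref{S:collapse}, and both
criteria are applied to it in Section \ref{S:main}. Section
\ref{S:completions}, which is independent of the others, answers the
question of \cite[Section 2]{MPZ} on completions.

\section{Generic types and chain conditions}\label{S:criteria}

The symbol $\ind$ denotes non-forking independence. The following
consequence of Noetherianity does not mention the family $\FF$, and it
applies to imaginaries.

\begin{prop}\label{P:ladder}
  Let $M$ be a small model of a complete Noetherian theory. For $n$ in
  $\N$, let $y_n$ and $s_n$ be imaginaries and $\psi_n$ a formula over
  $M$. Suppose that all $y_n$ have the same type over $M$, that
  $y_n\ind_M s_n$, and that $\psi_n(y_m,s_n)$ holds whenever $m>n$.
  Then $\psi_n(y_n,s_n)$ holds for some $n$.
\end{prop}

\begin{proof}
  Suppose not. Choose a definable function $f$ and real tuples $z_n$,
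  all of the same type over $M$, with $f(z_n)=y_n$ and
  $z_n\ind_{My_n}s_n$. Then $z_n\ind_M s_n$. Let $\mathfrak q$ be the
  global non-forking extension of their type.

  In the monster model, the finite unions of instances of $\FF$ are the
  closed sets of a Noetherian topology \cite[Fact 2.5]{MPZ}, which is
  invariant under automorphisms. Let $Z$ be the smallest closed set in
  $\mathfrak q$. It is definable over $M$, so it contains every $z_n$.
  The set
  \[Y_n=\{z\in Z\mid\psi_n(f(z),s_n)\}\]
  does not belong to $\mathfrak q$, as it omits $z_n$. Write it as a
  finite union of non-empty sets $C\setminus C'$, with $C$ and $C'$
  closed and $C\subset Z$. If one of these $C$ were in $\mathfrak q$,
  then $C'$ would be in $\mathfrak q$ and would contain $Z$, which is
  impossible. Hence the closure $\overline{Y_n}$ is not in $\mathfrak
  q$. It is definable over $Ms_n$, so it omits $z_n$, whereas it
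  contains $z_m$ for all $m>n$. The closed sets
  $\overline{Y_0}\cap\dots\cap\overline{Y_n}$ thus decrease strictly, a
  contradiction.
\end{proof}

\begin{cor}\label{C:obstruction}
  Let $T$ be a complete countable strongly minimal theory expanding a
  field. Suppose that some model contains an independent $2h$-tuple
  $\ell$ and $h$-tuples $y_n,s_n$ such that each $(y_n,s_n)$ is
  interalgebraic with $\ell$. Suppose also that there are formulae
  $\psi_n$ such that $\psi_n(y_m,s_n)$ holds exactly when $m\ne n$.
  Then no model of $T$ is interpretable with parameters in a model of a
  Noetherian theory.
\end{cor}

\begin{proof}
  Otherwise, the monster model of a complete Noetherian theory $T^*$
  interprets an $\aleph_1$-saturated model $K$ of $T$ over a small
  model $M$. We compute ranks and generic types in $T^*$, which is
  totally transcendental. The additive group of an infinite stable
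  field is connected \cite[Chapter 5]{Po}, so $K^{2h}$ has a unique
  type of maximal Morley rank over $M$, namely that of $2h$ independent
  generics of $K$. A realisation of it is also independent in the sense
  of $T$, so we may assume that $\ell$ realises it. By
  interalgebraicity, so does each $(y_n,s_n)$. Hence $y_n$ is generic
  in $K^h$ over $Ms_n$, contradicting Proposition \ref{P:ladder}.
\end{proof}

For equationality we use indiscernible sequences, in the spirit of
Junker and Lascar \cite{Ju,JL}.

\begin{prop}\label{P:criterion}
  Let $T$ be complete and totally transcendental. Suppose that,
  whenever $M$ is a model, $a\equiv_M a'$ and $a'\ind_M b$, we have
  \[\tp(a,b)=\tp(a',b)\quad\text{or}\quad\RM(a,b)<\RM(a',b).\]
  Then every formula is a Boolean combination of formulae which are
  equations in every partition of their variables.
\end{prop}

\begin{proof}
  Fix a finite tuple $z$ of variables. For types $p(z)$ and $q(z)$ over
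  $\emptyset$, write $p\to q$ if, for some partition $z=(x;y)$, there
  is an indiscernible sequence $(a_i,b_i)$ with $(a_0,b_1)\models p$
  and $(a_1,b_1)\models q$. This relation is closed, by compactness. A
  formula which is preserved by $\to$ is an equation in every partition
  \cite[Section 2]{MPZ21}. Every indiscernible sequence is a Morley
  sequence over some model, so $p\to q$ implies $p=q$ or
  $\RM(q)<\RM(p)$.

  We show by induction on the rank that each $p$ contains a formula
  $\phi_p$ which is preserved by $\to$ and isolates $p$ among the types
  of rank at least $\RM(p)$. Take any $\psi$ in $p$ with the second
  property. Consider the types $q$ which do not contain $\psi$, but
  satisfy $p'\to q$ for some $p'$ containing $\psi$. They form a
  compact set and have rank less than $\RM(p)$, so finitely many of the
  corresponding $\phi_q$ cover them. Let $\phi_p$ be the disjunction of
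  these formulae with $\psi$.

  The formulae $\phi_p$ separate types. Hence they generate the Boolean
  algebra of all formulae in $z$.
\end{proof}

\section{Points, lines and planes}\label{S:delta}

Fix a countable algebraically closed field $k$ and distinct elements
$c_0,c_1,\dots$ of $k$. From now on, fields are algebraically closed
and contain $k$. The \emph{vertices} of a field $K$ are the elements of
the formally disjoint union of the following sets:
\begin{itemize}
\item the set $K$ of \emph{scalars};
\item the set $K^{101}$ of \emph{points};
\item the set $K^{200}$ of \emph{lines};
\item for each $n$ in $\N$, a copy of $K^{100}$, the \emph{planes of
    kind $n$}.
\end{itemize}
We also write $K$ for its set of vertices. For a set $X$ of vertices,
$\gen X$ is the smallest field containing their coordinates, and
$\tr(X)$ is its transcendence degree over $k$. Lines have weight
$\wt v=2$, all other vertices have weight $\wt v=1$, and $\wt X$ is the
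total weight of $X$.

We consider two relations on vertices. An \emph{edge} joins a line to a
point or to a plane, and its two vertices are \emph{neighbours}. A
\emph{link} joins a point to a plane. A \emph{flag} is a triple
$(x,\ell,s)$, where the point $x$ and the plane $s$ are neighbours of
the line $\ell$, and
\[\text{the first coordinate of $x$ is not $c_n$, where $n$ is the kind
    of $s$.}\]
The flag \emph{covers} the pair $\{x,s\}$ of its \emph{ends}. A pair is
\emph{covered in $X$} if a flag contained in $X$ covers it. We write
$e(X)$, $j(X)$ and $f(X)$ for the numbers of edges, links and flags in
a finite set $X$.

\begin{definition}
  A \emph{configuration} is a set of vertices with edges and links in
  which every covered pair is a link, and which is \emph{sparse}:
  $e(X)\le\frac32\wt X$ for all finite subsets $X$. We set
  \[\nu(X)=100\,e(X)+2\bigl(j(X)-f(X)\bigr),\qquad
    \delta(X)=\tr(X)-\nu(X).\]
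\end{definition}

As usual $\delta(Z/X)=\delta(X\cup Z)-\delta(X)$, and similarly for
$\nu$, $e$ and $\tr$. The function $\delta$ is well behaved only on
suitably closed sets. A subset $X$ of a configuration is \emph{convex}
if every vertex $v\notin X$ has at most $\wt v$ neighbours in $X$. It
is \emph{almost convex} if every line outside $X$ has at most four
neighbours in $X$. Convexity is transitive and is preserved by
intersections, so every $X$ has a convex \emph{hull} $[X]$. The union
of a convex set with another one, or with a single vertex, is almost
convex. For disjoint finite sets $X$ and $Z$, put
\[\eta(Z/X)=101\wt Z-88\,e(Z/X).\]

\begin{lemma}\label{L:hull}
  Let $X$ be a finite subset of a configuration.
  \begin{enumerate}[(a)]
  \item If $X$ is almost convex and $[X]$ is finite, then
    $\delta([X])\le\delta(X)-60\,|[X]\setminus X|$.
  \item If $X$ is convex, $Z$ is disjoint from $X$ and $H=[X\cup Z]$ is
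    finite, then
    \[\delta(H/X)\le\eta(Z/X)-60\,|H\setminus(X\cup Z)|.\]
  \item If $\delta\ge0$ on all finite almost convex sets, then $[X]$ is
    finite.
  \end{enumerate}
  The same holds if transcendence degrees are taken over a field larger
  than $k$.
\end{lemma}

\begin{proof}
  We first show that $\delta(v/X)\le\eta(v/X)$ if $X$ is almost convex
  and $v\notin X$. This is clear for scalars. Let $m$ be the number of
  neighbours of $v$ in $X$. If $v$ is a line, then $m\le4$, so $v$
  creates at most $m^2/4\le m$ flags and $\delta(v/X)\le200-98m$.

  If $v$ is a point or a plane, let $t_u$ be the number of common
  neighbours in $X$ of $v$ and $u\in X$. Apply sparsity to the $m$
  neighbours of $v$ together with the $u$ with $t_u\ge2$. This gives
  $\sum_{t_u\ge2}(t_u-\frac32)\le3m$. Since covered pairs are links,
  adding $v$ increases $f-j$ by at most $\sum_{t_u\ge2}(t_u-1)\le6m$.
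  Hence $\delta(v/X)\le101-100m+12m$, as claimed.

  Call $v\notin X$ \emph{forced} if $m>\wt v$. In that case
  $\eta(v/X)\le-60$. Now add forced vertices to $X$ one at a time,
  always preferring lines. This preserves almost convexity, since other
  vertices are added only when all outside lines have at most two
  neighbours in the current set. If the process stops, it has reached
  $[X]$. This proves (a), and also (c) for almost convex sets. For
  arbitrary $X$, start from $\emptyset$ and add the elements of $X$ one
  at a time, taking the hull after each of them.

  For (b), build $H$ from $X$ in the same way. A vertex $v$ with $m_v$
  earlier neighbours increases $\delta$ by at most $101\wt v-88m_v$.
  The vertices outside $Z$ are forced, and $\sum_{v\in Z}m_v\ge
  e(Z/X)$.
\end{proof}

For finite sets $Y\subset B$, let $\theta(B/Y)\ge0$ be the maximum of
$-\eta(Z/Y)$ over all $Z\subset B\setminus Y$. It depends only on the
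graph of edges. If $Y$ is convex in $B$, then Lemma \ref{L:hull}(b),
applied inside $B$, gives
\begin{equation}\label{E:theta}
  \theta(B/Y)\le\delta(Y)-\min\{\delta(H)\mid Y\subset H,\ H\text{
    convex in }B\}.
\end{equation}

Given $A$ and $B$, an edge or a link is \emph{crossing} if it joins
$A\setminus B$ to $B\setminus A$. Let $e_\times(A,B)$ be the number of
crossing edges, and $j_\times(A,B)$ the number of crossing links which
are not covered in $A\cup B$. The next estimate replaces submodularity.

\begin{lemma}\label{L:cross}
  Let $A$ and $B$ be finite, with $A$ convex in $A\cup B$, and put
  $Y=A\cap B$. Suppose that every line of $A\setminus B$ with a
  neighbour in $B\setminus A$ has at most two neighbours in $B$. Then
  \[\nu(B/A)\ge\nu(B/Y)+60\,e_\times+2\,j_\times-\tfrac19\theta(B/Y).\]
  If $e_\times=0$, then $\nu(B/A)=\nu(B/Y)+2j_\times$.
\end{lemma}

\begin{proof}
  Let $j'$ and $f'$ count the links and flags of $A\cup B$ contained in
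  neither $A$ nor $B$. Then
  $\nu(B/A)-\nu(B/Y)=100e_\times+2(j'-f')$.

  If such a flag has both ends in $A$, or both ends in $B$, its line
  lies on a crossing edge. By the hypotheses, this line determines the
  flag. So there are at most $e_\times$ of these flags. Each remaining
  flag covers a crossing link $\{u,v\}$, with $u$ in $A\setminus B$ and
  $v$ in $B\setminus A$. If $t_{uv}$ flags cover this link, then
  \[f'-j'\le e_\times-j_\times+\sum_{t_{uv}\ge2}(t_{uv}-1).\]
  Note that $v$ has at most one neighbour in $A$. If $e_\times=0$, all
  covering lines lie in $Y$, so $t_{uv}\le1$ and $f'-j'=-j_\times$.
  This proves the last assertion.

  In general, let $\Lambda$ be the set of lines in $B\setminus A$ lying
  on a crossing edge, and let $O$ be the set of those $v$ with
  $t_{uv}\ge2$ for some $u$. Let $\tau$ be the number of edges from $O$
  to $\Lambda\cup A$. Then $|\Lambda|\le e_\times$ and $2|O|\le\tau$.
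  At least $t_{uv}-1$ of the flags covering $\{u,v\}$ have their line
  in $\Lambda$, and each line in $\Lambda$ has at most two neighbours
  in $A$. So the last sum is at most $2\tau$. Moreover $e(\Lambda\cup
  O/Y)\ge\tau-e_\times$, whence
  \[\theta(B/Y)\ge88(\tau-e_\times)-101\bigl(2e_\times+\tfrac\tau2\bigr)
    =\tfrac{75}2\tau-290e_\times.\]
  Therefore $4\tau\le\frac19\theta(B/Y)+31e_\times$, and
  $2(f'-j')\le33e_\times-2j_\times+\frac19\theta(B/Y)$.
\end{proof}

Our language consists of the ring language, constants for $k$, a
relation for the edges between points and lines, and for each $n$ two
relations for the edges and links at planes of kind $n$. A
\emph{structure} is a field in this language whose vertices form a
configuration.

Suppose that finite sets have finite hulls in a given structure. A
finite convex set $A$ is \emph{strong} if $\delta(B)\ge\delta(A)$ for
every finite convex $B\supset A$. By Lemma \ref{L:hull}(a), this
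inequality then holds for almost convex $B$ as well. For the same
reason, it is enough in the definition that $A$ be almost convex.

\begin{lemma}\label{L:strong}
  Let $A$ be strong in a structure with finite hulls.
  \begin{enumerate}[(a)]
  \item If $B$ is finite and convex, then $\delta(A\cap
    B)\le\delta(B)$.
  \item If $B$ is strong, then $A\cap B$ is strong and $\theta(B/A\cap
    B)=0$. In particular $\delta(B/A)\le\delta(B/A\cap B)$.
  \item All edges and links of $\gen A$ lie in $A$. Every finite set
    between $A$ and $\gen A$ is strong and has the same value of
    $\delta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Put $Y=A\cap B$. Choose a convex $H$ between $Y$ and $B$ with
  $\delta(H)$ least, say $\delta(H)=\delta(Y)-t$. By \eqref{E:theta}
  and Lemma \ref{L:cross}, we have $0\le\delta(H/A)\le-t+t/9$. So
  $t=0$.

  (b) If $H\supset A\cap B$ is finite and convex, then
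  $\delta(H)\ge\delta(H\cap A)\ge\delta(A\cap B)$ by (a). The rest
  follows from \eqref{E:theta} and Lemma \ref{L:cross}.

  (c) Let $v$ be in $\gen A\setminus A$. It has at most $\wt v$
  neighbours in $A$. If it had any, then $\delta(v/A)\le-98$. So it has
  none, and then $\delta(v/A)\ge0$ excludes links to $A$. Thus
  $\delta(v/A)=0$ and $A\cup\{v\}$ is strong. Now iterate.
\end{proof}

Let $\KK$ be the class of structures in which $\delta\ge0$ on all
finite almost convex sets. It is elementary, because almost convexity
of a tuple is a first-order condition and a lower bound on its
transcendence degree is a conjunction of such conditions. Convex
substructures of members of $\KK$ lie in $\KK$.

In a member of $\KK$ hulls are finite, and by Lemma \ref{L:strong}
every finite $X$ lies in a smallest strong set $\cl(X)$. Put
\[d(X)=\delta(\cl(X))=\min\{\delta(B)\mid B\supset X\text{ finite and
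    almost convex}\}\]
and $d(X/Y)=d(X\cup Y)-d(Y)$. The number $d(X)$ depends only on $\gen
X$. We regard field elements as scalars.

A substructure $M$ of $K$ is \emph{strong}, written $M\le K$, if it is
closed under $\cl$. It is then convex. By Lemma \ref{L:strong}(a), a
finite subset of $M$ is strong in $M$ if and only if it is strong in
$K$, so $\le$ is transitive. The strong substructures of finite
transcendence degree are the fields $\gen A$ with $A$ strong.

\section{Patterns and their solutions}\label{S:patterns}

Patterns describe the minimal extensions of predimension zero.

\begin{definition}
  Let $M$ be in $\KK$. A \emph{pattern} $\pi$ over $M$ is a finite
  configuration $B=F\cup X$. Here $F$ is a subset of $M$ with the
  induced edges and links, and $X$ is a non-empty set of vertices of a
  field extension, disjoint from $M$. Writing
  $\delta_M(Z)=\tr(Z/M)-\nu(Z/F)$, we require:
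  \begin{enumerate}[(P1)]
  \item The set $F$ is convex in $B$.
  \item Every vertex of $X$ lies on an edge or a link. Every vertex of
    $F$ is joined to $X$ by an edge, or by a link not covered in $B$.
  \item We have $\delta_M(X)=0$, and $\delta_M(Z)>0$ whenever
    $\emptyset\ne Z\subsetneq X$ and $F\cup Z$ is convex in $B$.
  \end{enumerate}
\end{definition}

We identify patterns which correspond under a field isomorphism over
$M$. Let $V$ be the algebraic locus of $X$ over $M$. We write $F_\pi$
and $V_\pi$ when necessary. Taking $X$ generic in $V$, we view $\pi$ as
a pattern over any extension of $M$. It is \emph{defined over} a set
$A$ if $F\subset A$ and $V$ is defined over $\gen A$. Its
\emph{complexity} is the least $n$ such that $|B|\le n$, all planes in
$B$ have kind at most $n$, and $V$ is the zero set of polynomials of
degree at most $n$.

\begin{definition}
  Let $\pi$ be a pattern over $K\in\KK$. A \emph{solution} of $\pi$ is
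  a set $S$ of vertices of $K$, enumerated by $X$ so as to form a point
  of $V$, such that:
  \begin{enumerate}[(S1)]
  \item The induced map $B\to F\cup S$ is a bijection which preserves
    edges, links and flags in both directions.
  \item For each $Z\subset X$, the fibre through $S$ of the projection
    of $V$ to the coordinates of $Z$ has dimension at most
    $\tr(X/K\cup Z)$.
  \item Every line outside $F\cup S$ with a neighbour in $S$ has at
    most two neighbours in $F\cup S$.
  \end{enumerate}
  If $\pi$ is defined over the finite set $A$, then $S$ is
  \emph{generic over $A$} if it is disjoint from $A$, is a generic
  point of $V$ over $\gen A$, and $e_\times(A,F\cup
  S)=j_\times(A,F\cup S)=0$.
\end{definition}

Irreducibility and dimension are definable in families of varieties.
Hence the patterns of a given complexity and their solutions form
finitely many definable families, uniformly in $K$. For a pattern
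defined over a convex substructure $M$ of $K$, a subset of $M$ is a
solution in $M$ exactly when it is one in $K$.

If $S$ is generic over $A$, all neighbours of $S$ in $A$ lie in $F$. So
a link between $F$ and $S$ which is not covered in $F\cup S$ is not
covered in $A\cup S$, and (P2) gives:
\begin{equation}\label{E:base}
  \begin{minipage}{0.85\textwidth}
    $F$ is the set of vertices of $A$ joined to $S$ by an edge, or by a
    link which is not covered in $A\cup S$.
  \end{minipage}
\end{equation}

\begin{lemma}\label{L:solution}
  Let $\pi$ be defined over the finite convex subset $A$ of $K$, and
  let $S$ be a solution. Then $A\cup S$ is almost convex. If $S$ is
  contained in $A$ or generic over $A$, then $\delta(S/A)=0$. Otherwise
  $\delta(S/A)<0$.
\end{lemma}

\begin{proof}
  Almost convexity follows from (S3). Let $Z\subset X$ correspond to
  $S\cap A$, so that $F\cup Z$ is convex in $B$. By (P3) and
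  \eqref{E:theta}, with transcendence degrees over $K$, we have
  $\theta(B/F\cup Z)\le\delta_K(Z)$. By (S3), Lemma \ref{L:cross}
  applies to $A$ and $F\cup S$. Using (S1) and (S2), we obtain
  \begin{align*}
    \delta(S/A)&\le\tr(X/K\cup Z)-\nu(X/F\cup Z)
                 +\tfrac19\delta_K(Z)-60e_\times-2j_\times\\
               &=-\tfrac89\delta_K(Z)-60e_\times-2j_\times.
  \end{align*}
  This is negative if $\emptyset\ne Z\ne X$. If $Z=\emptyset$ and
  $\delta(S/A)\ge0$, then $e_\times=j_\times=0$ and $\tr(S/A)=\dim V$,
  so $S$ is generic. For generic $S$, the last assertion of Lemma
  \ref{L:cross} gives $\delta(S/A)=0$.
\end{proof}

\begin{lemma}\label{L:count}
  For each $n$ there is a number $r(n)\ge n$ with the following
  property. Let $M\le K$ be in $\KK$, and consider finitely many
  pairwise disjoint solutions of a pattern $\pi$ over $K$ of complexity
  $n$.
  \begin{enumerate}[(a)]
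  \item All but at most $r(n)$ of them are contained in $M$ or disjoint
    from $M$.
  \item If $r(n)$ of them are contained in $M$, then $\pi$ is defined
    over $M$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $P$ consist of $F$ and of a tuple $b$ of scalars over which $V$
  is defined. We can arrange that $\wt P\le q$, where $q\ge n$ depends
  only on $n$. Set $r(n)=102q+53$.

  Let $S_1,\dots,S_m$ be disjoint solutions and $N$ a strong finite
  set. Put $A_0=[N\cup P]$ and $A_i=[A_{i-1}\cup S_i]$. Let $h$ be the
  total number of vertices added in forming these hulls. Let $g$ count
  the $i$ for which $S_i$ is neither contained in $A_{i-1}$ nor generic
  over it. Lemmata \ref{L:hull} and \ref{L:solution} give
  \[0\le\delta(A_m/N)\le101q-h-g.\]
  If $S_i$ lies in $A_{i-1}$ but not in $N$, it contains one of the $h$
  added vertices, since it is disjoint from $P$ and from the earlier
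  solutions. So, with at most $101q$ exceptions, each $S_i$ is
  contained in $N$ or generic over $A_{i-1}$. For (a), choose $N\subset
  M$ containing all $S_i\cap M$.

  For (b), take $N=\emptyset$ and $r(n)$ solutions contained in $M$. At
  least $q+53$ of the $S_i$ are generic over $A_{i-1}$, and we consider
  only these. They are independent generic points of $V$ over $\gen b$.
  As $\tr(b)\le q$, one of them is algebraically independent from $b$
  over its predecessors. Hence $V$ is defined over the field generated
  by these predecessors, and so over $M$.

  Suppose that $u$ lies in $F\setminus M$. By convexity of $M$, it
  cannot have a neighbour in each $S_i$. Hence it is joined to some
  $v_i$ in each $S_i$ by a link which is not covered in $A_{i-1}\cup
  S_i$. Now $u$ has at most one neighbour $\ell$ in $M$. If flags
  through $\ell$ cover the links with indices $i<i'$, then $\ell$ has
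  three neighbours in $A_{i'}$. So $\ell$ lies in $A_{i'}$ and covers
  no later link. Thus at least $51$ of the links are not covered in
  $M\cup\{u\}$, and no link at $u$ is covered there twice. For a strong
  $N'\subset M$ containing the $v_i$, we get $\delta(u/N')\le101-102$,
  a contradiction.
\end{proof}

Given a pattern $\pi$ over $M$, the \emph{free extension} $M[\pi]$ is
the field $\gen{M\cup X}$ with the edges of $M$ and of $B$. Its links
are those of $M$, those of $B$, and all covered pairs. Since all
neighbours of $X$ lie in $B$, no link is added inside $M$ or inside
$B$. Each added link joins $X$ to $M\setminus F$ and is covered through
a line in $F$. All edges and links lie in $M\cup X$. By Lemma
\ref{L:cross},
\begin{equation}\label{E:free}
  \nu(Z/A)=\nu(Z/F)\qquad\text{for $Z\subset X$ and finite $A$ with
    $F\subset A\subset M$.}
\end{equation}

\begin{lemma}\label{L:free}
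  The free extension $M[\pi]$ lies in $\KK$, the set $X$ is a solution
  of $\pi$ in it, and $M\le M[\pi]$. If $\pi$ is defined over $M_0\le
  M$, then $M_0[\pi]\le M[\pi]$.
\end{lemma}

\begin{proof}
  By (P3) and \eqref{E:theta} we have $\theta(B/F)=0$. So
  $e(Z/F)\le\frac{101}{88}\wt Z$ for all $Z\subset X$, and $M[\pi]$ is
  sparse. Hulls are finite: if $A\supset F$ is finite and convex in
  $M$, then its union with $X$ and with any further vertices outside
  $M$ is convex.

  Let $A$ be strong in $M$, with $\pi$ defined over $A$. If $W\supset
  A$ is finite and convex in $M[\pi]$, then \eqref{E:free} and (P3)
  give
  \[\delta(W)\ge\delta(W\cap M)+\delta_M(W\cap X)\ge\delta(A).\]
  So $A$ is strong in $M[\pi]$. So is $A\cup X$, because
  $\delta(X/A)=0$. For an arbitrary finite convex $W$, choose such an
  $A$ containing $W\cap M$. Then $\delta(W)\ge\delta(W\cap A)\ge0$ by
  Lemma \ref{L:strong}(a). Thus $M[\pi]$ lies in $\KK$. Finally $M$ and
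  $M_0[\pi]$ are directed unions of strong substructures of the form
  $\gen A$ and $\gen{A\cup X}$ respectively, and $X$ clearly satisfies
  (S1)--(S3).
\end{proof}

If $A$ is strong and $S$ is a generic solution of $\pi$ over $A$, then
$A\cup S$ is strong by Lemma \ref{L:solution}. Lemma \ref{L:strong}(c)
then shows that $\gen{A\cup S}$ is isomorphic to $\gen A[\pi]$ over
$\gen A$.

\begin{lemma}\label{L:steps}
  Let $A$ be strong in $N\in\KK$, put $M=\gen A$, and let $t$ be an
  element of $N\setminus M$. Then $d(t/A)$ is $0$ or $1$.
  \begin{enumerate}[(a)]
  \item If $d(t/A)=1$, then $\gen{M\cup\{t\}}$ is strong in $N$ and has
    the same edges and links as $M$.
  \item If $d(t/A)=0$, then some pattern $\pi$ over $M$ has a solution
    $X$ in $N$ such that $\gen{M\cup X}$ is strong in $N$ and
    isomorphic to $M[\pi]$ over $M$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The set $A\cup\{t\}$ is convex and $\delta(t/A)=1$. This gives the
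  first assertion and, with Lemma \ref{L:strong}(c), also (a).

  For (b), choose a finite convex $W\supset A$, not contained in $M$,
  with $\delta(W)=\delta(A)$ and with $X=W\setminus M$ as small as
  possible. We may replace $A$ by $W\cap M$. Every convex set strictly
  between $A$ and $W$ has larger $\delta$. If $v\in X$ lay on no edge
  or link of $W$, then $W\setminus\{v\}$ would be convex with no larger
  $\delta$. This would force $X=\{v\}$ and $\delta(W/A)=\tr(v/A)>0$,
  which is false.

  Define $F$ as in \eqref{E:base}, with $X$ in place of $S$. For
  $Z\subset X$, Lemma \ref{L:cross} gives $\nu(Z/A)=\nu(Z/F)$, and
  $F\cup Z$ is convex in $F\cup X$ if and only if $A\cup Z$ is convex.
  So $F\cup X$ is a pattern. As $W$ is convex, $X$ is a solution, and
  it is generic over $A$.
\end{proof}

\section{A strongly minimal field}\label{S:collapse}

Put $\mu(n)=3r(n)$. Let $\KK_\mu$ be the class of all $K$ in $\KK$ in
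which no pattern of complexity $n$ has more than $\mu(n)$ pairwise
disjoint solutions, for any $n$. This class is elementary and closed
under strong substructures.

\begin{lemma}\label{L:violation}
  Let $\pi=F\cup X$ be a pattern of complexity $n$ over $M\in\KK_\mu$.
  Suppose that a pattern $\rho$ over $M[\pi]$ of complexity $m$ has
  $\mu(m)+1$ disjoint solutions. Then $m\le n$, and one of the
  following holds:
  \begin{enumerate}[(i)]
  \item $\rho=\pi$, one of the solutions is $X$, and the others lie in
    $M$.
  \item $\rho$ is not defined over $M$, and at least $r(m)$ of the
    solutions lie in $X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By (P2), all the solutions lie in $M\cup X$. If $\rho$ is not defined
  over $M$, then Lemma \ref{L:count} gives (ii), and $m\le
  r(m)\le|X|\le n$.

  Suppose that $\rho$ is defined over $M$. Since $M$ is in $\KK_\mu$,
  one of the solutions, say $S$, is not contained in $M$. Choose a
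  strong $A\subset M$ containing $S\cap M$, over which both patterns
  are defined. By Lemma \ref{L:solution}, the solution $S$ is generic
  over $A$. Hence $S\subset X$, the set $A\cup S$ is convex, and
  $\delta_M(S)=\delta(S/A)=0$. Now (P3) for $\pi$ gives $S=X$. Both
  varieties are the locus of $X$ over $\gen A$, and $F_\rho=F_\pi$ by
  \eqref{E:base}. So (i) holds.
\end{proof}

\begin{prop}\label{P:amalgam}
  Let $M_0\le M$ be in $\KK_\mu$, and let $\pi$ be a pattern over
  $M_0$. If $M_0[\pi]$ is in $\KK_\mu$ and $M[\pi]$ is not, then $\pi$
  has a solution in $M$ which is not contained in $M_0$.
\end{prop}

\begin{proof}
  Take $\rho$ as in Lemma \ref{L:violation}. In case (i), the solutions
  other than $X$ cannot all lie in $M_0$, since $M_0[\pi]$ is in
  $\KK_\mu$. It remains to exclude case (ii).

  In that case $\rho$ is defined over $M_0[\pi]$, by Lemmata
  \ref{L:count}(b) and \ref{L:free}. One of the solutions, say $S$, is
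  not contained in $M_0[\pi]$. It is generic over every sufficiently
  large strong subset $A$ of $M_0[\pi]$, so it lies in $M\setminus
  M_0$. As $M$ and $M_0[\pi]$ are algebraically independent over $M_0$,
  the variety $V_\rho$ is defined over $M_0$. No edge joins $X$ to $S$,
  and all links between them are covered through lines in
  $F_\pi\subset A$. So $F_\rho$ is disjoint from $X$, by
  \eqref{E:base}. Since $F_\rho\subset M\cup X$ by (P2), the pattern
  $\rho$ is defined over $M$, a contradiction.
\end{proof}

\begin{lemma}\label{L:axioms}
  The structures $K$ in $\KK_\mu$ such that $K[\pi]\notin\KK_\mu$ for
  every pattern $\pi$ over $K$ form a non-empty elementary class.
\end{lemma}

\begin{proof}
  Let $\pi$ have complexity $n$. By Lemma \ref{L:violation}, we must
  express that some pattern $\rho$ of complexity $m\le n$ has
  $\mu(m)+1$ disjoint solutions in $K[\pi]$. The vertices of $F_\rho$
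  and of the solutions are bounded in number and kind. They lie in
  $K\cup X$, as does any line which could violate (S3). Quantifiers
  over these vertices therefore reduce to quantifiers over $K$ and
  finite case distinctions over $X$. Edges and links on $K\cup X$ are
  uniformly definable in $K$ from the parameters of $\pi$. What remains
  is a condition on the vertices in the language of fields. By
  quantifier elimination it is a Boolean combination of polynomial
  equations in $X$ over $K$, and such an equation holds exactly when it
  holds on all of $V_\pi$. So $K[\pi]\notin\KK_\mu$ is a first-order
  condition on the parameters of $\pi$.

  To find a member of the class, start from $k$ with no edges or links,
  and form a countable chain of free extensions $M_{i+1}=M_i[\pi_i]$
  inside $\KK_\mu$. Each use of a pattern adds a solution disjoint from
  the previous ones, so a pattern can be used only finitely often. By
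  bookkeeping, we can arrange that every pattern $\pi$ over the union
  $K$ satisfies $M_i[\pi]\notin\KK_\mu$ for some $i$. The structure $K$
  is in $\KK_\mu$ and $M_i\le K$. Hence $M_i[\pi]\le K[\pi]$, and
  $K[\pi]$ is not in $\KK_\mu$.
\end{proof}

Let $T$ be the theory of this class.

\begin{theorem}\label{T:sm}
  The theory $T$ is complete and strongly minimal. Moreover:
  \begin{enumerate}[(a)]
  \item Every member of $\KK_\mu$ of finite transcendence degree embeds
    strongly in every $\aleph_0$-saturated model.
  \item Isomorphisms between strong substructures of finite
    transcendence degree are elementary.
  \item We have $\cl(X)\subset\acl(X)$ and $\RM(X)=d(X)$ for every
    finite $X$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $K$ be an $\aleph_0$-saturated model, let $A$ be strong in $K$
  and put $M=\gen A$.

  A pattern over $M$ has only finitely many solutions in $K$. Indeed,
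  after enlarging $A$ inside $M$, it is defined over $A$. Each solution
  is contained in $A$ or generic over $A$. If $S$ and $S'$ are generic,
  Lemma \ref{L:solution} over $A\cup S$ shows that they are equal or
  disjoint, so the bound $\mu$ applies.

  It follows that $d(t/A)=0$ implies $t\in\acl(A)$. For
  $\gen{\cl(A\cup\{t\})}$ is then reached from $M$ by finitely many
  steps as in Lemma \ref{L:steps}(b), and each step is algebraic in the
  sense of $T$. By saturation, $K$ thus contains an element $t$ with
  $d(t/A)=1$.

  Now let $M\le N\in\KK_\mu$, with $N$ of finite transcendence degree.
  We claim that $N$ embeds strongly in $K$ over $M$. By induction on
  $\tr(N/M)$, it suffices to treat the two extensions in Lemma
  \ref{L:steps}. The first is realised by the element $t$ just found.
  The second has the form $M[\pi]$. Proposition \ref{P:amalgam}
  provides a solution of $\pi$ in $K$ not contained in $M$. This
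  solution is generic, and so generates a strong copy of $M[\pi]$.

  The substructure $k=\gen\emptyset$ is strong in every member of $\KK$
  and has no edges or links. So the claim gives (a), and a
  back-and-forth argument gives (b) and completeness. By (b) and Lemma
  \ref{L:steps}(a), all $t$ with $d(t/A)=1$ have the same type over
  $A$, while the other elements are algebraic over $A$. Hence $T$ is
  strongly minimal, and $d(t/A)=1$ exactly when $t\notin\acl(A)$. In
  the monster model, the finite set $\cl(X)$ is invariant over $X$,
  hence algebraic over $X$. Since $d(t/X)=d(t/\cl(X))$, the function
  $d$ is the dimension associated with $\acl$. This proves (c).
\end{proof}

\section{Equations without Noetherianity}\label{S:main}

We work in a monster model $\UU$ of $T$. The symbols $\acl$ and $\ind$
refer to $T$. We first describe independence.

\begin{lemma}\label{L:indep}
  Let $E_1$ and $E_2$ be $\acl$-closed sets which contain a model $M$
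  and are independent over it. Then they are algebraically independent
  over $M$ as fields, and the union of their sets of vertices is closed
  under $\cl$. No edge joins $E_1\setminus M$ to $E_2\setminus M$, and
  every link between these sets is covered through a line in $M$.
\end{lemma}

\begin{proof}
  Let $C_i\subset E_i$ be finite. Choose a strong finite $N\subset M$
  over which $C_1\cup C_2$ is independent from $M$, both in $T$ and in
  the sense of fields. Put $B_i=\cl(N\cup C_i)$ and
  $A_0=\cl((B_1\cup B_2)\cap M)$. Since $B_i\ind_N M$, we have
  $A_0\subset\acl(N)$. The strong sets $A_0$ and $A_0\cap B_i$
  therefore have the same value of $\delta$, namely $d(N)$. By Lemma
  \ref{L:strong}(b), the set $A_i=A_0\cup B_i$ is strong.

  Now $A_1\cap A_2=A_0$ and $A_1\ind_{A_0}A_2$, so
  \[\delta(A_1\cup A_2)\ge d(A_1\cup A_2)
    =\delta(A_1)+\delta(A_2)-\delta(A_0).\]
  Compare this with Lemma \ref{L:cross}, where $\theta=0$. We find that
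  $A_1\cup A_2$ is strong, that
  $e_\times(A_1,A_2)=j_\times(A_1,A_2)=0$, and that
  $\tr(A_2/A_1)=\tr(A_2/A_0)$. As the $C_i$ were arbitrary, the lemma
  follows.
\end{proof}

\begin{prop}\label{P:semi}
  Let $M$ be a model, with $a\equiv_M a'$ and $a'\ind_M b$. Then
  $d(a,b)\le d(a',b)$, and equality implies $\tp(a,b)=\tp(a',b)$.
\end{prop}

\begin{proof}
  Let $W=\cl(a',b)$, and consider the strong sets
  \[W_0=W\cap M,\qquad W_1=W\cap\acl(Ma'),\qquad U_2=W\cap\acl(Mb).\]
  By Lemma \ref{L:indep} we have $W=W_1\cup U_2$, and $W_1\cap
  U_2=W_0$. Choose an automorphism $\sigma$ over $M$ with
  $\sigma(a')=a$, and put
  \[U_1=\sigma(W_1),\quad U=U_1\cup U_2,\quad U_0=U_1\cap U_2,\quad
    D=U_0\setminus M.\]
  The set $U$ is almost convex, contains $a$ and $b$, and meets $M$ in
  $W_0$. We will compare $\delta(U)$ with $\delta(W)$.

  \medskip\noindent\textbf{Claim.} $\tr(W)-\tr(U)\ge\tr(D/M)$.

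  Let $u_1$ and $u_2$ be the tuples of coordinates of $U_1$ and $U_2$.
  Choose a transcendence basis $z_1,\dots,z_t$ over $M$ among the
  coordinates of $D$. For $0\le i\le t$, form the product of the loci
  of $u_1$ and $u_2$ over $\gen{M,z_1,\dots,z_i}$, and let $Z_i$ be the
  locus over $k$ of a generic point of this product. The $Z_i$ form a
  decreasing chain of irreducible varieties containing $(u_1,u_2)$. By
  Lemma \ref{L:indep}, the tuple $(\sigma^{-1}u_1,u_2)$ is generic in
  $Z_0$ over $k$. The element $z_i$ occurs in both $u_1$ and $u_2$, and
  the two corresponding coordinates agree on $Z_i$ but not on
  $Z_{i-1}$. So the chain is strict, which proves the Claim.
  \medskip

  Let $Q$ be the set of links $\{u,v\}$, with $u\in W_1\setminus M$ and
  $v\in U_2\setminus M$, which are not covered in $W$. Write $e_\times$
  and $j_\times$ for the crossing numbers of the pair $(U_1,U_2)$.
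  Lemmata \ref{L:cross}, \ref{L:strong}(b) and \ref{L:indep} give
  \begin{align*}
    \nu(W)&=\nu(U_1)+\nu(U_2)-\nu(W_0)+2|Q|,\\
    \nu(U)&\ge\nu(U_1)+\nu(U_2)-\nu(U_0)+60e_\times+2j_\times.
  \end{align*}

  Each $\{u,v\}$ in $Q$ is covered through a line $\ell$ in $M\setminus
  W$. By convexity, $u$ and $v$ are the only neighbours of $\ell$ in
  $W$, and $\ell$ is the only neighbour of $u$ or $v$ in $M$. Thus each
  of $u$, $v$ and $\ell$ determines the member of $Q$. The pair
  $\{\sigma u,v\}$ is also covered through $\ell$, so it is a link. We
  divide $Q$ into four classes, of sizes $q_1,\dots,q_4$, according to
  the first of the following cases which applies.
  \begin{enumerate}[(1)]
  \item One of $\sigma u$ and $v$ lies in $D$. Then $\ell$ has a
    neighbour in $D$. In the other cases $\{\sigma u,v\}$ is crossing
    for $(U_1,U_2)$.
  \item The link $\{\sigma u,v\}$ is not covered in $U$. Thus $q_2\le
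    j_\times$.
  \item It is covered through a line in $U\setminus U_0$. Then there is
    a crossing edge at $\sigma u$ or at $v$. Thus $q_3\le e_\times$.
  \item It is covered through a line in $U_0$. Then $v$ lies outside
    $M\cup U_0$ and has two neighbours in $\{\ell\}\cup U_0$.
  \end{enumerate}
  Choose a strong finite $N\subset M$ containing $W_0$ and all the
  lines $\ell$, with $\tr(D/N)=\tr(D/M)$. Then $N\cap U_0=W_0$ and
  $e_\times(N,U_0)\ge q_1$. Moreover, the hull of $N\cup U_0$ has at
  least $q_4$ additional vertices. By Lemmata \ref{L:hull}(a) and
  \ref{L:cross},
  \[d(D/N)\le\tr(D/M)-\nu(U_0/W_0)-60(q_1+q_4).\]
  Combining the last three displayed relations, we obtain
  \begin{multline*}
    \delta(W)-\delta(U)\ge\bigl(\tr(W)-\tr(U)-\tr(D/M)\bigr)+d(D/N)\\
    +58(q_1+q_4)+(60e_\times-2q_3)+2(j_\times-q_2).
  \end{multline*}
  All five terms are non-negative. Therefore
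  \[d(a,b)\le d(U)\le\delta(U)\le\delta(W)=d(a',b).\]

  Suppose that equality holds. Then $U$ is strong and all five terms
  vanish. From $d(D/N)=0$ we get $D\subset\acl(N)\subset M$, so $D$ is
  empty. Hence $\sigma$ on $W_1$ and the identity on $U_2$ combine to a
  bijection $W\to U$. On coordinates it is a specialisation over $k$,
  by the proof of the Claim. As $\tr(W)=\tr(U)$, it extends to a field
  isomorphism $\gen W\to\gen U$. It preserves edges in both directions,
  because $e_\times=0$, and hence also flags and covered links. It
  matches the uncovered crossing links, because $j_\times=q_2=|Q|$. By
  Lemma \ref{L:strong}(c), it is an isomorphism of strong
  substructures. It is therefore elementary, and it maps $(a',b)$ to
  $(a,b)$.
\end{proof}

Theorem \ref{T:sm}(c) and Propositions \ref{P:criterion} and
\ref{P:semi} now give the first half of the Main Theorem.

\begin{cor}\label{C:eq}
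  In $T$, every formula is a Boolean combination of formulae which are
  equations in every partition. In particular $T$ is equational.\qed
\end{cor}

The second half uses the exceptional points.

\begin{theorem}\label{T:main}
  No model of $T$ is interpretable with parameters in a model of a
  Noetherian theory.
\end{theorem}

\begin{proof}
  Fix $n$. Take $400$ algebraically independent elements over $k$, and
  arrange them into a $100$-tuple $y$, a line $\ell$ and a plane $s$ of
  kind $n$. Let $x$ be the point $(c_n,y)$. Equip $\gen{y,\ell,s}$ with
  the two edges $\{x,\ell\}$ and $\{\ell,s\}$, and with no links. This
  is a structure, since $(x,\ell,s)$ is not a flag. We have
  $\delta(x)=\delta(s)=100$, and $\delta$ takes the value $200$ on all
  other non-empty subsets of $\{x,\ell,s\}$. Further vertices cannot
  decrease $\delta$. So the structure lies in $\KK$, and
  \[d(\ell)=d(y,s)=d(y,\ell,s)=200.\]
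  It lies in $\KK_\mu$ as well, because every solution of a pattern is
  contained in $\{x,\ell,s\}$. Embed it strongly in $\UU$. Then $\ell$
  is an independent tuple, interalgebraic with $(y,s)$.

  All independent $200$-tuples have the same type, so we may use the
  same line $\ell$ for every $n$. We obtain points $x_n=(c_n,y_n)$ and
  planes $s_n$ of kind $n$, all neighbours of $\ell$, with $(y_n,s_n)$
  interalgebraic with $\ell$. Let $\psi_n(y,s)$ say that, for some $t$,
  the point $(t,y)$ is linked to the plane $s$ of kind $n$.

  If $m\ne n$, then $(x_m,\ell,s_n)$ is a flag, so $\psi_n(y_m,s_n)$
  holds. On the other hand, a linked pair is a convex set with
  $\delta\le101+100-2=199$. Since $d(y_n,s_n)=200$, the formula
  $\psi_n(y_n,s_n)$ fails. We conclude by Corollary
  \ref{C:obstruction}.
\end{proof}

The proof uses planes of infinitely many kinds, and we have not settled
the following.

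\begin{question}
  Is there an equational strongly minimal theory in a finite language
  which is not Noetherian?
\end{question}

\section{Noetherianity and completions}\label{S:completions}

Equationality can be checked on the completions of a theory
\cite{MPZ20}. It is asked in \cite[Section 2]{MPZ} whether this is also
true of Noetherianity. A Baire category argument shows that it is not.

\begin{theorem}
  There is a theory in a countable language of unary predicates which
  is not Noetherian, although all its completions are.
\end{theorem}

\begin{proof}
  Take a predicate $P_\sigma$ for each finite binary word $\sigma$. Say
  that $\sigma$ \emph{splits} if both $P_{\sigma0}$ and $P_{\sigma1}$
  are non-empty. The axioms are as follows:
  \begin{itemize}
  \item $P_\emptyset$ is the universe, and $P_\sigma$ is the disjoint
    union of $P_{\sigma0}$ and $P_{\sigma1}$.
  \item Each $P_\sigma$ is empty or infinite.
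  \item Initial segments of splitting words split, and exactly two
    words of each positive length split.
  \end{itemize}
  A completion is determined by the tree of those $\sigma$ with
  $P_\sigma\ne\emptyset$. It eliminates quantifiers, and its $1$-types
  over $\emptyset$ are the branches of the tree. A branch is
  non-isolated exactly when all its initial segments split. So there
  are one or two non-isolated branches.

  Fix a completion, and choose $N$ such that distinct non-isolated
  branches differ within their first $N$ digits. Call $P_\sigma$
  \emph{basic} if $\sigma$ has length $N$ or does not split. By
  K\"onig's Lemma, a predicate containing no non-isolated branch is a
  finite union of basic ones. It follows that every predicate is a
  Boolean combination of basic ones. Let $\FF$ consist of the
  conjunctions of equalities, of basic predicates in the variables $x$,
  and of arbitrary formulae in the parameter variables $y$. A non-empty
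  instance is given by a partition of the variables $x$ together with,
  for each class, a singleton, a basic set or the universe. Chains of
  such instances have bounded length. Hence the completion is
  Noetherian.

  Suppose now that the theory itself is Noetherian with respect to some
  $\FF$. Let $\FF_0$ be the set of members of $\FF$ with one free
  variable and no parameter variables. In each completion $z$, every
  type contains a smallest formula from $\FF_0$. So there is a number
  $N(z)$ with the following property:
  \begin{itemize}
  \item[$(*)$] If a formula of $\FF_0$ holds on a non-isolated branch,
    it holds on all branches with the same first $N(z)$ digits.
  \end{itemize}
  The space of completions is compact. By Baire's Theorem, there is an
  $N$ such that the completions with $N(z)=N$ are dense in a non-empty
  open set $O$. Shrinking $O$, we may assume that it is given by a
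  finite part of the tree whose last two splitting words are $\rho0$
  and $\rho1$, with $|\rho|\ge N$.

  Choose $z_0$ in $O$ with non-isolated branches
  $\lambda_0=\rho000\cdots$ and $\lambda_1=\rho100\cdots$. Some $\phi$
  in $\FF_0$ separates them. By symmetry, assume that it holds on
  $\lambda_0$. There are initial segments $\sigma_i$ of $\lambda_i$,
  longer than $\rho$, such that in $z_0$ the predicate $P_{\sigma_0}$
  implies $\phi$, while $P_{\sigma_1}$ is non-empty and implies
  $\neg\phi$. This remains true in all completions whose tree agrees
  with that of $z_0$ up to a sufficiently high level. Among these
  completions there is a non-empty open subset of $O$ in which, at some
  higher level, both splitting words extend $\sigma_0$. Pick $z$ in it
  with $N(z)=N$. A non-isolated branch of $z$ extends $\sigma_0$, so it
  satisfies $\phi$. A branch through $\sigma_1$ has the same first $N$
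  digits and does not satisfy $\phi$. This contradicts $(*)$.
\end{proof}

\end{document}
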